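\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bohr chaoticity, approximate horseshoes and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Bohr chaotic system has a horseshoe up to an arbitrarily small proportion of errors, and that every ergodic automorphism of zero entropy is a factor of one of its invariant measures. Each of these properties characterizes the systems which are Bohr chaotic up to a set that is null for all invariant measures. Every other system is disjoint from the generic automorphism. The null set cannot be removed: Bohr chaoticity is not determined by the invariant measures, and it is a $\mathbf\Pi^1_2$-complete property. We also show that $T$ has positive entropy if and only if $T\times T$ is Bohr chaotic, and that all algebraic $\Z^d$-actions of positive entropy are Bohr chaotic.
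\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous map of a compact metric space $X$. By a {\em weight} we mean a bounded complex sequence $(w_t)_{t\ge0}$ with $\limsup_n \frac1n\sum_{t<n}|w_t|>0$. A weight is {\em orthogonal} to $(X,T)$ if
\begin{equation}\label{orth}
\lim_{n\to\infty}\frac1n\sum_{t<n}w_tf(T^tx)=0\qquad\text{for all } f\in C(X),\ x\in X,
\end{equation}
and {\em uniformly orthogonal} if, for each $f$, the convergence is uniform in $x$. Fan, Fan, Ryzhikov and Shen \cite{FFRS} call $(X,T)$ {\em Bohr chaotic} when no weight is orthogonal to it. They proved that a horseshoe forces Bohr chaoticity, whereas zero entropy and unique ergodicity both rule it out.

More sufficient conditions have been found since. Tal \cite{Tal} treated systems with specification and built a minimal example, Kawaguchi \cite{Kaw} considered hyperbolic sets, and Hou, Lin and Tian \cite{HLT} proved that a semi-horseshoe is enough. Much less is known about what Bohr chaoticity implies. Besides positive entropy, we know only the conditions of Tal \cite{Tal}: a Bohr chaotic system has a non-trivial joining with each non-trivial ergodic automorphism, so that its ergodic measures realize all eigenvalues and there is a continuum of them.

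We shall prove a converse to the horseshoe theorem, and determine which families of invariant measures a Bohr chaotic system can have.
\medskip

A true horseshoe cannot be expected, because minimal systems can be Bohr chaotic. So we allow errors. A {\em $\delta$-horseshoe of order $N\ge1$} is a pair of disjoint closed sets $K_+,K_-\subset X$ such that for every $n\ge1$ and every word $a\in\{\pm1\}^n$ some point $x$ satisfies
\[
\#\{0\le j<n:\ T^{jN}x\notin K_{a_j}\}\le\delta n .
\]
For $\delta=0$ this amounts to a one-sided semi-horseshoe. As in \cite{FFRS}, we speak of {\em disjoint steps} if $K=K_+\cup K_-$ satisfies $K\cap T^sK=\emptyset$ for $1\le s<N$.

An {\em automorphism} is an invertible measure-preserving transformation of a standard probability space. We say that it is {\em disjoint from $(X,T)$} if its only joining with $(X,\mu,T)$ is the product, for every $T$-invariant probability measure $\mu$. Let $\mathrm{Aut}$ be the Polish group of automorphisms of $[0,1)$ with Lebesgue measure, under the weak topology.

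\begin{thm}\label{thm:main}
For any system $(X,T)$ the following are equivalent.
\begin{itemize}
\item[(a)] It is a subsystem of a Bohr chaotic system all of whose invariant measures are carried by $X$.
\item[(b)] No weight is uniformly orthogonal to it.
\item[(c)] No non-trivial ergodic automorphism is disjoint from it.
\item[(d)] The automorphisms disjoint from it do not form a residual set in $\mathrm{Aut}$.
\item[(e)] Every ergodic automorphism of zero entropy is a factor of (the natural extension of) $(X,\mu,T)$ for some ergodic measure $\mu$.
\item[(f)] It has a $\delta$-horseshoe for some $\delta<1/2$.
\item[(g)] It has a $\delta$-horseshoe with disjoint steps for every $\delta>0$.
\end{itemize}
In particular, every Bohr chaotic system has all these properties.
\end{thm}

Theorem \ref{thm:main} is a dichotomy for all topological systems. If a single ergodic automorphism of zero entropy fails to be a factor, then the generic automorphism is disjoint from all the invariant measures at once. For one measure at a time, generic disjointness is a theorem of del Junco \cite{dJ}. Serafin \cite{Ser} showed that a system which models all ergodic automorphisms of zero entropy has positive entropy; see \cite{ADKL} for recent work on universal models. The implication (d)$\Rightarrow$(g) draws a stronger conclusion from a much weaker hypothesis.
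\medskip

One would like to replace (a) by ``$(X,T)$ is Bohr chaotic''. The next theorem shows that this is impossible, and that no criterion of the same kind exists.

\begin{thm}\label{thm:complete}
There is a subshift $Y\subset\{0,1\}^\Z$ which satisfies {\rm(a)--(g)} and to which the M\"obius function is orthogonal. Some Bohr chaotic subshift has exactly the same invariant measures as $Y$. Moreover, in the space of subshifts of $\{0,1\}^\Z$ with the Hausdorff metric, the Bohr chaotic ones form a $\mathbf\Pi^1_2$-complete set.
\end{thm}

Tal asked whether his necessary condition on joinings \cite[Theorem 2.2]{Tal} is sufficient. That condition involves only the invariant measures, so the answer is no. The last assertion implies that the set of Bohr chaotic subshifts is neither analytic nor coanalytic. By contrast, (f) defines an $F_\sigma$ set of subshifts, since $K_\pm$ can be taken clopen. Subshifts of large entropy orthogonal to the M\"obius function were constructed, by another method, by Downarowicz and Serafin \cite{DS}.
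\medskip

For two natural classes, Bohr chaoticity itself is nevertheless decided by the entropy.

\begin{thm}\label{thm:square}
A system $(X,T)$ has positive topological entropy if and only if $(X\times X,T\times T)$ is Bohr chaotic.
\end{thm}

Fan, Schmidt and Verbitskiy \cite{FSV} defined Bohr chaoticity for $\Z^d$-actions by averaging over the cubes $Q_n=\{0,\dots,n-1\}^d$. They proved it for principal algebraic actions of positive entropy when $d=1$ or when the defining polynomial is atoral, and left the toral case open. Neither principality nor atorality is needed.

\begin{thm}\label{thm:alg}
An action of $\Z^d$ by automorphisms of a compact metrizable abelian group is Bohr chaotic if and only if it has positive topological entropy.
\end{thm}

The assertion in \cite[Corollary 3.2]{FSV} that completely positive entropy is necessary is not correct: the product of a full shift with any algebraic action is Bohr chaotic, being an extension of the full shift.
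\medskip

We leave two questions open.
\medskip

{\bf Question 1.} {\it Does {\rm(e)} imply the same property for all ergodic automorphisms of entropy less than some $h>0$?}
\medskip

{\bf Question 2.} {\it Is there a version of Theorem \ref{thm:main} for $\Z^d$-actions?}
\medskip

The short proofs of Theorems \ref{thm:square} and \ref{thm:alg} come first, in Sections \ref{sec:square} and \ref{sec:alg}. The core of the paper is Section \ref{sec:construct}, where we prove (d)$\Rightarrow$(g). Section \ref{sec:conseq} contains the other implications of Theorem \ref{thm:main}, and Section \ref{sec:complete} the proof of Theorem \ref{thm:complete}. Two lemmas on random words are left to the Appendix.

The length of a word $w$ is $|w|$, its letters are $w_0,\dots,w_{|w|-1}$, and $w^k$ is its $k$-fold repetition. The shift map is denoted by $\sigma$. The real part or the imaginary part of a weight is a weight, so to prove non-orthogonality it suffices to correlate real weights with real functions.

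\section{Squares of systems of positive entropy are Bohr chaotic}\label{sec:square}

We prove Theorem \ref{thm:square}. The argument is close in spirit to the work of Bourgain and Lewko \cite{BL} and Pisier \cite{Pis} on the Sidon property of tensor powers.

If $T$ has zero entropy, so does $T\times T$, which is then not Bohr chaotic \cite{FFRS}. Otherwise take an ergodic measure of positive entropy. Let $(\tilde X,\tilde\mu,\tilde T)$ be its natural extension, with projection $\pi$ to $X$. By Sinai's factor theorem \cite{Sin}, for small $p>0$ there is $g:\tilde X\to\{-1,0,1\}$ such that the variables $g\circ\tilde T^t$ are independent with law $(p,1-2p,p)$. After replacing $g$ by $g\circ \tilde T^m$ with $m$ large, we can find a real $f\in C(X)$ with $|f|\le1$ and $\|f\circ\pi-g\|_1\le p/2$.

Let $(w_t)$ be a real weight and write $w_t=s_t|w_t|$ with $s_t=\pm1$. The processes $(g\circ \tilde T^t)_{t\ge0}$ and $(s_t\,g\circ \tilde T^t)_{t\ge0}$ have the same law. So there is a coupling $\lambda$ of $\tilde\mu$ with itself, not invariant in general, under which $g(\tilde T^ty)=s_tg(\tilde T^tx)$ for all $t\ge0$. Then
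\[
s_t\int f(T^t\pi x)f(T^t\pi y)\,d\lambda(x,y)\ \ge\ \int g^2\,d\tilde\mu-2\|f\circ\pi-g\|_1\ \ge\ p .
\]
The weighted averages of $f\otimes f$ therefore have integral at least $\frac pn\sum_{t<n}|w_t|$. By dominated convergence they do not tend to $0$ at every point. \qed

\section{Algebraic actions: Proof of Theorem \ref{thm:alg}}\label{sec:alg}

Positive entropy is necessary by \cite[Proposition 3.1]{FSV}. For the converse we use two known results. Below, the $\epsilon$'s are independent uniform random signs.
\begin{itemize}
\item (Kerr and Li \cite[Chapter 12]{KL}.) If a $\Z^d$-action $\alpha$ has positive entropy, there are disjoint closed sets $A_+,A_-$ and $q>0$ such that each finite $F\subset\Z^d$ contains a set $J$ with $|J|\ge q|F|$ and $\bigcap_{t\in J}\alpha^{-t}A_{s_t}\ne\emptyset$ for all $s\in\{\pm1\}^J$.
\item (Rider \cite{Rid}; see also \cite{Pis}.) Let $\Lambda$ be a set of characters of a compact abelian group. Suppose that $\sum|a_\chi|\le C\,\E\|\sum \epsilon_\chi a_\chi\chi\|_\infty$ for all finitely supported $(a_\chi)_{\chi\in\Lambda}$. Then $\Lambda$ is a Sidon set: each bounded function on $\Lambda$ has the form $\chi\mapsto\int\chi\,d\lambda$ for a finite complex measure $\lambda$.
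\end{itemize}

Let $f$ be continuous and equal to $\pm1$ on $A_\pm$. By Jensen's inequality,
\[
\E\Big\|\sum_{t\in F}\epsilon_t\,f\circ\alpha^t\Big\|_\infty\ge\E\Big\|\sum_{t\in J}\epsilon_t\,f\circ\alpha^t\Big\|_\infty\ge q|F| .
\]
Approximate $f$ uniformly within $q/2$ by a trigonometric polynomial. For one of the characters $\chi$ of this polynomial, the seminorm $\|a\|_*=\E\|\sum_t\epsilon_ta_t\,\chi\circ\alpha^t\|_\infty$ on finitely supported functions satisfies
\[
c:=\limsup_{n\to\infty} n^{-d}\|1_{Q_n}\|_*>0 .
\]
This seminorm is translation invariant and at most the $\ell^1$-norm. If $a\ge0$, then $\|a*1_{Q_n}\|_*\le n^d\|a\|_*$, and $a*1_{Q_n}$ is at $\ell^1$-distance $o(n^d)$ from $\|a\|_1 1_{Q_n}$. Hence $\|a\|_*\ge c\|a\|_1$. For complex $a$ the contraction principle gives $\|a\|_*\ge \frac c2\|a\|_1$.

The characters $\chi\circ\alpha^t$ are distinct. Otherwise the stabilizer of $\chi$ would be infinite, and the indicator of $k$ of its elements would have seminorm at most $\sqrt k$. So they form a Sidon set. Given a weight $w$, choose $\lambda$ with $w_t\int\chi\circ\alpha^t\,d\lambda=|w_t|$ for all $t$. By dominated convergence, $n^{-d}\sum_{t\in Q_n}w_t\chi(\alpha^tx)$ does not tend to $0$ for every $x$. \qed

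\section{Proof of Theorem \ref{thm:main}: construction of horseshoes}\label{sec:construct}

Throughout this section we assume (d), and we prove (g).

\subsection{Ideas of proof}
Think of an orbit as a carrier of messages. A Baire category argument shows that orbits correlate with all the words of a certain flexible family (Lemma \ref{lem:words}). Among these words are periodic ones with as many different prime periods as we wish. They are mutually orthogonal, so a piece of orbit can correlate with only a bounded number of them. We can thus send messages over an arbitrarily large alphabet, but reception is poor: a fixed small part of the energy goes to the right letter, and we do not control the rest (Proposition \ref{prop:labels}).

The main step turns this into almost perfect reception (Proposition \ref{prop:slow}). We place the letters at the leaves of a deep binary tree. Since the total energy is bounded, at some vertex almost no energy leaks into the wrong branch. The two branches at that vertex give the two symbols of the horseshoe.

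These symbols are read from long averages, so the time at which a symbol starts is known only roughly. A convexity argument determines it exactly and gives the disjoint steps.

\subsection{Words correlated with orbits}
For a real $f\in C(X)$ with $|f|\le1$ and a finite real word $w$, put
\[
p_f(w)=\max_{x\in X}\sum_{t<|w|}w_tf(T^tx).
\]
Clearly $p_f(ww')\le p_f(w)+p_f(w')$, and $|p_f(w)-p_f(w')|\le\|w-w'\|_1$ when $|w|=|w'|$.

\begin{lem}\label{lem:words}
There exist such a function $f$, a number $\eps\in(0,1]$, and a word $v$ with letters in $[-1,1]$ and sum zero, with the following property. If $w$ is a concatenation, in any order, of $n\ge1$ copies of $v$ and at most $n$ letters $0$, then $p_f(w)\ge\eps|w|/2$.
\end{lem}

\begin{proof}
Let $f$ range over a countable dense subset of the unit ball of $C(X,\R)$. Let $g$ range over the dyadic step functions on $[0,1)$ with rational values in $[-1,1]$ and mean zero. For $R\in\mathrm{Aut}$ set
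\[
c_{f,g}(R)=\inf_{n\ge1}\frac1n\int_0^1p_f\big(g(z),g(Rz),\dots,g(R^{n-1}z)\big)\,dz .
\]
This is an infimum of continuous functions of $R$, so the sets $\{c_{f,g}<1/k\}$ are open. Every joining $\lambda$ of a $T$-invariant measure with $R$ satisfies $\int f\otimes g\,d\lambda\le c_{f,g}(R)$. If $R$ lies in all these open sets, then, using $g$ and $-g$, we see that all these integrals vanish, so $\lambda$ is a product. By (d), one of the open sets is not dense. We obtain $f,g,\eps$ and a non-empty open set $\mathcal U$ on which $c_{f,g}\ge\eps$.

By the definition of the weak topology, there are $\eta>0$ and a non-empty open set $\mathcal U'$ such that any automorphism which agrees with an element of $\mathcal U'$ outside a set of measure $\eta$ lies in $\mathcal U$. By Halmos' weak approximation theorem \cite{Hal}, $\mathcal U'$ contains cyclic permutations of the dyadic intervals of arbitrarily high rank. Take one, $R_0$, permuting $D$ intervals, with $D$ so large that $g$ is constant on each of them and $2/D\le\min(\eta,\eps)$. The word $v=(g(R_0^t0))_{t<D}$ has sum zero.

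Let $w$ be as in the statement. By subadditivity we may replace $w$ by $w^D$, and so assume $D\mid n$. Appending zeros does not change $p_f(w)$, so we may also assume $|w|=n(D+1)$. Cut the tower of $R_0$ into $n+n/D$ columns of equal width. This gives $|w|$ small intervals. Arrange them in a cycle according to $w$: use a whole column for each copy of $v$, and for each of the $n$ extra letters $0$ use one interval from the remaining $n/D$ columns.

Let $R$ translate each interval onto the next one. It differs from $R_0$ on at most $2n$ intervals, of total measure less than $2/D$. So $R\in\mathcal U$. Along each orbit of $R$ the values of $g$ repeat periodically a word $w'$ with $\|w'-w\|_1\le n$. Subadditivity gives $\eps\le c_{f,g}(R)\le p_f(w')/|w|$. Hence $p_f(w)\ge\eps|w|-n\ge\eps|w|/2$.
\end{proof}

\subsection{Weak reception over a large alphabet}
The point of the next proposition is that $\gamma$ does not depend on $I$.

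\begin{prop}\label{prop:labels}
There is $\gamma\in(0,1]$ with the following property. For each finite set $I$ there are an integer $H$ and continuous functions $e_i\ge0$ $(i\in I)$ with $\sum_ie_i\le1$ such that, for every word $B$ over $I$ made of constant blocks of length $H$,
\[
\max_{x\in X}\frac1{|B|}\sum_{t<|B|}e_{B_t}(T^tx)\ge\gamma .
\]
\end{prop}

\begin{proof}
Take $f,\eps,v$ from Lemma \ref{lem:words} and let $D=|v|$. Choose distinct primes $P_i>D^2$, $i\in I$. Write $P_i=kD+l$ with $0\le l<D\le k$, and let $v^{(i)}=v^k0^l$. This word has length $P_i$ and sum zero.

Let $P=\prod P_i$ and give $\R^P$ the inner product $\frac1P\sum_s y_sy'_s$. Let $E_i$ be the subspace of $P_i$-periodic vectors with sum zero. These subspaces are mutually orthogonal by the Chinese remainder theorem. Let $e_i(x)$ be the squared norm of the projection on $E_i$ of $F(x)=(f(T^sx))_{s<P}$. Then $\sum e_i\le1$.

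Let $H\ge8P/\eps$ be a multiple of $P$. Given $B$ of length $n$, form $w$ by replacing each block $i^H$ with $H/P_i$ copies of $v^{(i)}$. Lemma \ref{lem:words} gives $x$ with $\sum_{t<n} w_tf(T^tx)\ge\eps n/2$. Extending $w$ by zeros, we get
\[
\sum_{t<n}\big\langle (w_{t+s})_{s<P},F(T^tx)\big\rangle\ge\frac{\eps n}2-P .
\]
Each term is at most $1$. For all but $Pn/H$ values of $t$, the interval $[t,t+P)$ lies in one block. Then $(w_{t+s})_{s<P}$ is in the unit ball of $E_{B_t}$, and the term is at most $e_{B_t}(T^tx)^{1/2}$. Therefore
\[
\sum_{t<n}e_{B_t}(T^tx)^{1/2}\ge\frac{\eps n}2-\frac{2Pn}H\ge\frac{\eps n}4 .
\]
By the Cauchy--Schwarz inequality we can take $\gamma=\eps^2/16$.
\end{proof}

\subsection{Almost perfect reception of two symbols}

\begin{prop}\label{prop:slow}
For every $\delta_0>0$ there are an integer $L$ and a continuous function $\varphi:X\to[-1,1]$ such that for each word $a\in\{\pm1\}^n$ some point $x$ satisfies
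\[
\sum_{t<nL}\big|\varphi(T^tx)-a_{\lfloor t/L\rfloor}\big|\le\delta_0\,nL .
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:labels} to $I=\{+,-\}^r$ with $r$ large. For a sign word $\tau$ of length at most $r$, let $I_\tau$ consist of the elements of $I$ beginning with $\tau$, and put $e_\tau=\sum_{i\in I_\tau}e_i$. Let $\mathcal W_\tau$ be the set of words over $I_\tau$ made of constant blocks of length $H$. Define
\[
q_\tau(B)=\max_{x\in X}\frac1{|B|}\sum_{t<|B|}\Big(e_{B_t}-\frac\gamma2e_\tau\Big)(T^tx),\qquad \vartheta(\tau)=\inf_{B\in\mathcal W_\tau}q_\tau(B).
\]
Then $\gamma/2\le\vartheta(\tau)\le1$. There is a word $\tau$ of length less than $r$ such that
\[
\vartheta(\tau+)\le\vartheta(\tau)+1/r\quad\text{and}\quad\vartheta(\tau-)\le\vartheta(\tau)+1/r .
\]
Indeed, otherwise we could start from the empty word and increase $\vartheta$ by more than $1/r$ at each of $r$ steps. Fix this $\tau$. Choose $B^\pm\in\mathcal W_{\tau\pm}$ with $q_{\tau\pm}(B^\pm)\le\vartheta(\tau)+2/r$. Repeating a word does not increase $q_{\tau\pm}$, so we may assume that $B^+$ and $B^-$ have the same length $M$.

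Let $b_0\cdots b_{m-1}$ be any sign word. The concatenation $B=B^{b_0}\cdots B^{b_{m-1}}$ belongs to $\mathcal W_\tau$. Let $x$ attain the maximum in $q_\tau(B)$. Denote by $\alpha_j$ and $\beta_j$ the averages, over the $j$-th block $jM\le t<(j+1)M$, of
\[
\Big(e_{B_t}-\frac\gamma2e_{\tau b_j}\Big)(T^tx)\qquad\text{and}\qquad e_{\tau(-b_j)}(T^tx)
\]
respectively. Then $\alpha_j\le\vartheta(\tau)+2/r$ for each $j$, while the mean of $\alpha_j-\frac\gamma2\beta_j$ is $q_\tau(B)\ge\vartheta(\tau)$. So
\[
d_j=\Big(\vartheta(\tau)+\frac2r-\alpha_j\Big)+\frac\gamma2\beta_j
\]
is a sum of two non-negative terms, and its mean over $j$ is at most $2/r$. Call $j$ {\em good} if $d_j\le\gamma^2/48$. The proportion of indices which are not good is at most $96/(r\gamma^2)$. For good $j$ we have $\beta_j\le\gamma/24$ and $\alpha_j\ge\gamma/4$. Since $e_{\tau b_j}\ge e_{B_t}$, the average of $e_{\tau b_j}(T^tx)$ on a good block is at least $\gamma/4$.

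Now put
\[
\Phi=\frac1M\sum_{s<2M}(e_{\tau+}-e_{\tau-})\circ T^s,\qquad \varphi=\max\big(-1,\min(1,8\Phi/\gamma)\big).
\]
If $t$ is in the $j$-th block, then $[t,t+2M)$ contains the block $j+1$ and is covered by the blocks $j,j+1,j+2$. Suppose these three indices are good and $b_j=b_{j+1}=b_{j+2}$. Then $b_j\Phi(T^tx)\ge\gamma/4-3\gamma/24=\gamma/8$, so $\varphi(T^tx)=b_j$.

Finally let $b$ be obtained from $a$ by repeating each letter $k$ times, and put $L=kM$. The proportion of times $t<nL$ with $\varphi(T^tx)\ne a_{\lfloor t/L\rfloor}$ is at most $2/k+288/(r\gamma^2)$. This is less than $\delta_0/2$ when $r$ and $k$ are large.
\end{proof}

\subsection{Horseshoes with disjoint steps}
Call $A\in\{\pm1\}^M$ {\em synchronizing} if, for every $1\le s<M$, it differs in at least $M/5$ places from the subword of length $M$ starting at position $s$ in each of the four words $(\pm A)(\pm A)$. Write $A\otimes u$ for the concatenation $(u_0A)(u_1A)\cdots(u_{|u|-1}A)$. If $A$ and $u$ are synchronizing, so is $A\otimes u$: use the property of $u$ when $|A|$ divides $s$, and the property of $A$ on each block otherwise. By Lemma \ref{lem:sync}, for any sign word $w$ and any large $k$ there is a synchronizing word whose first half is $w^k$.

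Fix $\delta_0=1/100$ and take $L,\varphi$ from Proposition \ref{prop:slow}. Given $0<\delta<1$, set
\[
\rho=\frac L{\delta_0},\qquad \kappa=\frac{\delta_0}{2L},\qquad \eta=\frac{\delta\kappa^2}{64\rho}.
\]
We construct a $\delta$-horseshoe with disjoint steps in three steps.
\medskip

{\bf Step 1. Choice of a word.} For a sign word $A$ let $\tilde A_t=A_{\lfloor t/L\rfloor}$, $0\le t<L|A|$. Define a continuous map $\pi_A$ from $X$ to the Euclidean space $\R^{2L}$ by
\[
\pi_A(x)_j=\frac1{L|A|}\sum_{t<L|A|}\tilde A_t\,\varphi(T^{t+j}x)\qquad(0\le j<2L).
\]
Let $C(A)$ be the convex hull of $\pi_A(X)\cup-\pi_A(X)$, a compact subset of $[-1,1]^{2L}$. By Proposition \ref{prop:slow} it contains a vector whose $0$-th coordinate is at least $1-\delta_0$. We have
\begin{equation}\label{eq:avg}
\pi_{A\otimes u}(x)=\frac1{|u|}\sum_{i<|u|}u_i\,\pi_A(T^{iL|A|}x),
\end{equation}
so $C(A\otimes u)\subset C(A)$.

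There is a synchronizing word $A$ with $|A|\ge3$ such that $C(A\otimes u)$ is $\eta$-dense in $C(A)$ for every synchronizing $u$. Otherwise we would get a decreasing sequence of such sets, each containing a point at distance more than $\eta$ from the next set. These points would form an infinite $\eta$-separated subset of the cube. Fix this $A$ and put $N=L|A|$.

Let $V$ be a point of $C(A)$ farthest from $O=(-\rho,0,\dots,0)$. From $\|W-O\|^2=\|W\|^2+2\rho W_0+\rho^2$ and $\|V\|^2\le2L$ we get
\begin{equation}\label{eq:V0}
V_0\ge1-2\delta_0 .
\end{equation}
Moreover $\|V-O\|\le2\rho$, and the inequality $\|W-O\|\le\|V-O\|$ can be rewritten as
\begin{equation}\label{eq:exposed}
\|W-V\|^2\le2\langle V-W,V-O\rangle\qquad(W\in C(A)).
\end{equation}
Define the closed sets
\[
J_\pm=\{x:\|\pi_A(x)\mp V\|\le\kappa\},\qquad J=J_+\cup J_-,\qquad K_\pm=J_\pm\cap T^{-N}J .
\]
For $x\in J_\pm$ we have
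\begin{equation}\label{eq:close}
\frac1N\sum_{t<N}|\varphi(T^tx)\mp\tilde A_t|=1\mp\pi_A(x)_0\le3\delta_0 .
\end{equation}
In particular $K_+\cap K_-=\emptyset$.
\medskip

{\bf Step 2. The pair $K_\pm$ is a $\delta$-horseshoe of order $N$.} Given a sign word $a$, let $w$ be $a$ followed by $-a$. Let $u$ be a synchronizing word with first half $w^k$ and with $|u|=4k|a|\ge8/\delta$. The set $C(A\otimes u)$ has a point within $\eta$ of $V$. An affine function has the same minimum on a compact set and on its convex hull. So there are $x\in X$ and a sign $\zeta$ with
\[
\langle V-\zeta\pi_{A\otimes u}(x),V-O\rangle\le2\rho\eta .
\]
By \eqref{eq:avg} and \eqref{eq:exposed},
\[
\frac1{|u|}\sum_{i<|u|}\|\zeta u_i\,\pi_A(T^{iN}x)-V\|^2\le4\rho\eta=\frac{\delta\kappa^2}{16}.
\]
Thus $T^{iN}x\notin J_{\zeta u_i}$ for at most $\delta|u|/16$ indices $i<|u|$. Hence $T^{iN}x\notin K_{\zeta u_i}$ for at most $\delta|u|/8+1\le\delta k|a|$ indices. The word $\zeta u$ contains $k$ disjoint copies of $a$. On one of them there are at most $\delta|a|$ errors, as required.
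\medskip

{\bf Step 3. The steps are disjoint.} Let $K=K_+\cup K_-$, which is non-empty by Step 2. We claim that
\begin{equation}\label{eq:far}
|\pi_A(T^sx)_0|\le\frac45+6\delta_0\qquad(x\in K,\ L\le s\le N-L).
\end{equation}
By \eqref{eq:close}, the word $(\varphi(T^tx))_{t<2N}$ is within $\ell^1$-distance $6\delta_0N$ of a word $y=(\pm\tilde A)(\pm\tilde A)$. Let $q$ be an integer nearest to $s/L$, so that $1\le q<|A|$. For each $i<|A|$, at least half of the $t\in[iL,(i+1)L)$ satisfy $\lfloor(t+s)/L\rfloor=i+q$. As $A$ is synchronizing, both $\tilde A$ and $-\tilde A$ differ from $(y_{t+s})_{t<N}$ in at least $N/10$ places. This proves \eqref{eq:far}.

Comparing \eqref{eq:far} with \eqref{eq:close}, we find $T^sx\notin J$ for $x\in K$ and $L\le s\le N-L$. Since $N\ge3L$, \eqref{eq:far} also gives
\[
|V_j|\le\frac45+7\delta_0\qquad(L\le j<2L).
\]

Next suppose that $x\in J$ and $T^sx\in J$ with $0<s<L$. The identity $\pi_A(T^sx)_j=\pi_A(x)_{j+s}$ gives $|V_j|\le|V_{j+s}|+2\kappa$ whenever $j+s<2L$. Starting from $j=0$, we reach $[L,2L)$ in at most $L$ steps. So $V_0\le\frac45+8\delta_0$, which contradicts \eqref{eq:V0}.

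Finally, if $x\in K$ and $T^sx\in K$ with $N-L<s<N$, the same contradiction arises from the points $T^sx$ and $T^Nx$ of $J$. Thus $K\cap T^sK=\emptyset$ for $1\le s<N$, and (g) is proved. \qed

\section{Proof of Theorem \ref{thm:main}: consequences of horseshoes}\label{sec:conseq}

We now return from (g) to (d) along three routes, which pass through all the other conditions. Recall that the generic automorphism is weakly mixing \cite{Hal} and has zero entropy \cite{Rok}.

\subsection{Weights: (g)$\Rightarrow$(b)$\Rightarrow$(a)$\Rightarrow$(c)$\Rightarrow$(d)}
Assume (g). Let $w$ be a real weight with $|w_t|\le1$ and $\limsup\frac1n\sum_{t<n}|w_t|>\eta>0$. Take a $\delta$-horseshoe of order $N$ with disjoint steps, where $\delta=\eta/8$. A small neighbourhood $U$ of $K$ still satisfies $U\cap T^sU=\emptyset$ for $1\le s<N$. Let $f:X\to[-1,1]$ be continuous, equal to $\pm1$ on $K_\pm$ and to $0$ outside $U$.

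For infinitely many $n$ there is $0\le r<N$ with $\sum_{j<n}|w_{r+jN}|\ge\eta n$. Apply the definition of a horseshoe to the word formed by an arbitrary letter followed by the signs of these $n$ numbers. Let $x$ be the image under $T^{N-r}$ of the resulting point. Then $w_{r+jN}f(T^{r+jN}x)=|w_{r+jN}|$ and $T^{r+jN}x\in K$ for all but $2\delta n$ indices $j<n$. The orbit visits $U$ at most $n$ times before time $nN$, so there are at most $2\delta n$ other visits. Therefore
\[
\sum_{t<nN}w_tf(T^tx)\ge\eta n-4\delta n=\eta n/2,
\]
and (b) holds.
\medskip

Assume (b). We use concatenations of orbits, as in \cite{AKLR}. Let $X'\subset X^\N$ be the smallest closed shift-invariant set containing all sequences $\xi$ such that $\xi_t=T\xi_{t-1}$ whenever $t\ge1$ is not a power of $2$. Identify $X$ with the set of true orbits. For $\xi\in X'$, any interval of length $n$ contains $O(\log n)$ indices with $\xi_t\ne T\xi_{t-1}$. So all invariant measures of $X'$ are carried by $X$.

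Given a weight $w$, there are $f$, $\eps>0$, $n_k\to\infty$ and $x_k\in X$ with $|\sum_{t<n_k}w_tf(T^tx_k)|\ge\eps n_k$. Passing to a subsequence, choose powers of two $m_k\ge n_k$ with $m_k/n_{k+1}\to0$. Put $\xi_t=T^tx_k$ for $m_{k-1}\le t<m_k$, where $m_0=0$. Then $\xi\in X'$, and $\frac1n\sum_{t<n}w_tf(\xi_t)$ does not tend to $0$. So $X'$ is Bohr chaotic and (a) holds.
\medskip

The implication (a)$\Rightarrow$(c) is Tal's argument \cite{Tal}. Suppose that a non-trivial ergodic automorphism is disjoint from $(X,T)$. It has a factor on $\{0,1\}^\Z$ in which the letter $1$ has frequency $p\in(0,1)$, and this factor is also disjoint from $(X,T)$. Let $a$ be a generic point for it. For any point $\xi$ of the larger system in (a), each limit of the empirical measures of $(\xi,a)$ is a joining, hence a product. So the weight $(a_t-p)$ is orthogonal to the larger system, a contradiction.

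Lastly, (c) implies (d) because the generic automorphism is ergodic.

\subsection{Joinings: (g)$\Rightarrow$(f)$\Rightarrow$(d)}

\begin{lem}\label{lem:join}
Let $K_\pm$ be a $\delta$-horseshoe of order $N$. Let $(\Omega,\nu,Q)$ be an ergodic automorphism and let $g:\Omega\to\{\pm1\}$ be measurable. Then there is an ergodic $T^N\times Q$-invariant measure $\lambda$, with second marginal $\nu$, such that $\lambda\{(x,\omega):x\in K_{g(\omega)}\}\ge1-\delta$.
\end{lem}

\begin{proof}
Let $a\in\{\pm1\}^\Z$ be generic for the law of the process $(g\circ Q^j)$. Let $x_n$ follow $a_0\cdots a_{n-1}$ with at most $\delta n$ errors. Take a limit point of the measures equidistributed on the first $n$ points of the $T^N\times\sigma$-orbit of $(x_n,a)$. It is invariant and gives mass at least $1-\delta$ to the closed set $\{(x,b):x\in K_{b_0}\}$. Form its relatively independent joining with $\Omega$ over the process. Almost all ergodic components have second marginal $\nu$, and a set of them of positive measure satisfies the inequality.
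\end{proof}

Clearly (g) implies (f). Suppose that (f) holds and (d) fails. Then some weakly mixing automorphism $([0,1),\nu,R)$ is disjoint from $(X,T)$. Apply the lemma to $Q=R^N$ and to a function $g$ of mean zero, and let $\mu_0$ be the first marginal of $\lambda$. By disjointness,
\[
\frac1N\sum_{s<N}(T\times R)^s\lambda=\frac1N\sum_{s<N}(T^s\mu_0)\times\nu .
\]
As $R^N$ is weakly mixing, the measures on the right are ergodic for $T^N\times R^N$. So $\lambda$ is one of them. Then $\lambda\{x\in K_{g(\omega)}\}\le1/2<1-\delta$, a contradiction.

\subsection{Universality: (g)$\Rightarrow$(e)$\Rightarrow$(d)}
We first encode a system of zero entropy in a way that survives a fixed proportion of errors. The construction is an infinite concatenation of error-correcting codes.

\begin{prop}\label{prop:code}
Let $Z$ be a two-sided subshift of zero topological entropy. There are a homeomorphism $Q$ of a compact metric space $\Omega$, a factor map $\pi:\Omega\to Z$ and a continuous $g:\Omega\to\{\pm1\}$ with the following property. If the set $\{j:g(Q^j\omega)\ne g(Q^j\omega')\}$ has upper density less than $1/10$ both in $\N$ and in $-\N$, then $\pi\omega=\pi\omega'$.
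\end{prop}

\begin{proof}
Let $\Sigma_i$ be an alphabet of $q_i=2^{i+1}$ letters, with $\Sigma_0=\{\pm1\}$. For all $i$,
\[
c_i:=\prod_{j<i}\Big(1-\frac3{2q_j}\Big)\ge\frac14\cdot\frac58\cdot\frac{13}{16}\cdot\Big(1-\frac3{16}\Big)>\frac1{10}.
\]
Let $\mathcal L_m$ be the set of words of length $m$ in $Z$, and put $M_0=1$. Given $M_i$, choose a large $n_i\ge 2$, put $M_{i+1}=n_iM_i$, and take the code $\mathcal C_i\subset\Sigma_i^{n_i}$ of Lemma \ref{lem:codes}. Its size grows exponentially in $n_i$, and $|\mathcal L_{n_iM_i}|$ does not. So if $n_i$ is large enough we can fix an injection
\[
\Gamma_i:\mathcal L_{M_{i+1}}\times\Sigma_{i+1}\to\mathcal C_i .
\]

A point of $\Omega$ consists of a point $z\in Z$, of nested partitions of $\Z$ into intervals of length $M_i$ ($i\ge0$), called $i$-blocks, and of a letter of $\Sigma_i$ on each $i$-block. We require that, on every $(i+1)$-block $I$ carrying a letter $b$, the letters of the $i$-blocks spell $\Gamma_i(z|_I,b)$. The space $\Omega$ is compact. Let $Q$ be the shift, let $\pi\omega=z$, and let $g(\omega)$ be the letter of the $0$-block $\{0\}$. The map $\pi$ is onto: choose the letters of level $i$ freely, encode downwards, and take a limit point as $i\to\infty$.

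Suppose that $I$ is an $i$-block for both $\omega$ and $\omega'$. Suppose also that it carries different letters, or that $i\ge1$ and $z|_I\ne z'|_I$. By Lemma \ref{lem:codes}(i) and induction on $i$, the letters of level $0$ differ in at least $c_i|I|$ places of $I$.

Now let $z\ne z'$. If $\omega$ and $\omega'$ have the same partitions, apply this to the blocks containing a fixed place where $z$ and $z'$ differ. Otherwise, for some $i$ they have the same $i$-blocks and different $(i+1)$-blocks. Then Lemma \ref{lem:codes}(ii) shows that the letters of level $0$ differ in at least $c_{i+1}M_{i+1}$ places of every $(i+1)$-block of $\omega$. In both cases there are arbitrarily long intervals, containing a fixed integer, on which the proportion of differences exceeds $1/10$. This is incompatible with the density hypothesis.
\end{proof}

Assume (g), and take a $\delta$-horseshoe of order $N$ with disjoint steps, where $\delta=1/25$. Let $R$ be an ergodic automorphism of zero entropy, with invariant measure $\nu$. Let $\nu_0$ be an ergodic component of $\nu$ under $R^N$, so that $\nu=\frac1N\sum_{s<N}R^s\nu_0$.

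By Krieger's theorem \cite{Kri}, an ergodic automorphism of finite entropy is isomorphic to a uniquely ergodic subshift. So we may identify $(\nu_0,R^N)$ with a subshift $Z$ of zero topological entropy. Apply Proposition \ref{prop:code}, lift $\nu_0$ to an ergodic measure on $\Omega$, and let $\lambda$ be given by Lemma \ref{lem:join}. Lifting $\lambda$ to the space of two-sided $T$-orbits, we may assume that $T$ is invertible. Let $\mu_0$ be the first marginal of $\lambda$.

By the ergodic theorem, for $\lambda$-almost every $(x,\omega)$ the set of $j$ with $T^{jN}x\notin K_{g(Q^j\omega)}$ has density at most $\delta$ in both $\N$ and $-\N$. If $(x,\omega)$ and $(x,\omega')$ both have this property, then $\pi\omega=\pi\omega'$, because $2\delta<1/10$. So the conditional law of $\pi\omega$ given $x$ is a Dirac mass at a point $\psi(x)$. This $\psi$ is a factor map from $(\mu_0,T^N)$ onto $(\nu_0,R^N)$.

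We have $\mu_0(K)\ge1-\delta$, and $(T^s\mu_0)(K)\le\delta$ for $1\le s<N$ because the steps are disjoint. The $T^N$-ergodic measures $T^s\mu_0$, $0\le s<N$, are therefore distinct, hence mutually singular. Their average $\mu$ is $T$-ergodic. The formula $\Psi(T^sx)=R^s\psi(x)$, for $\mu_0$-almost every $x$ and $0\le s<N$, defines a factor map from $(\mu,T)$ onto $(\nu,R)$. This proves (e).

Finally assume (e). The generic automorphism is then a factor of the natural extension of some $(X,\mu,T)$, so it is not disjoint from it. An automorphism disjoint from $(X,\mu,T)$ is disjoint from the natural extension too. So (d) holds, and Theorem \ref{thm:main} is proved. \qed

\section{Subshifts with the same measures: Proof of Theorem \ref{thm:complete}}\label{sec:complete}

\subsection{The subshift $Y$}
Let $\mob$ be the M\"obius function, with $\mob(0)=0$. Davenport \cite{Dav} proved that $\sup_\theta|\sum_{t<n}\mob(t)e^{2\pi it\theta}|=O(n/\log^An)$ for every $A$. Put $N_k=\lceil e^{\sqrt k}\rceil$ and $\ell_k=\lfloor\log_2k\rfloor$. Taking $A=8$, we get a constant $C$ such that
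\begin{equation}\label{eq:dav}
\sup_\theta\Big|\sum_{\ell_k\le t<N_k}\mob(t)e^{2\pi it\theta}\Big|\le CN_kk^{-4}.
\end{equation}
Fix $k_0\ge2$ with $\sum_{k\ge k_0}C^2\ell_kk^{-3}\le1/4$.

For $y\in\{0,1\}^\Z$ and a word $u$, let $y^u(t)$ be $1$ if $u$ occurs in $y$ at position $t$, and $0$ otherwise. For $k\ge k_0$, call $p\in\Z$ {\em $k$-bad} for $y$ if some non-zero word $u$ of length $\ell_k$ satisfies
\[
\Big|\sum_{\ell_k\le t<N_k}\mob(t)\,y^u(p+t)\Big|>N_kk^{-2}.
\]
There are fewer than $k$ such words. Let $Y$ be the set of $y$ which vanish on $[p,p+\ell_k)$ whenever $p$ is $k$-bad for $y$. It is a subshift containing the zero sequence $\mathbf 0$.

\begin{lem}\label{lem:Y}
The M\"obius function is orthogonal to $Y$, and $Y$ has a $1/4$-horseshoe.
\end{lem}

\begin{proof}
Let $y\in Y$ and $p\in\Z$. If $p$ were $k$-bad for infinitely many $k$, then $y$ would vanish on $[p,\infty)$, and $p$ would not be bad at all. So $p$ is not $k$-bad for large $k$. Let $f$ depend on finitely many coordinates, all at least $p$. For large $k$ we can write $f(\sigma^ty)=f(\mathbf0)+\sum_uc_u\,y^u(p+t)$, where $u$ runs over the non-zero words of length $\ell_k$ and $|c_u|\le2\|f\|_\infty$. Hence
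\[
\Big|\sum_{t<N_k}\mob(t)f(\sigma^ty)\Big|\le\|f\|_\infty\big(\ell_k+CN_kk^{-4}+2N_k/k\big)=o(N_k).
\]
Since $N_{k+1}/N_k\to1$, orthogonality follows.

Now let $a\in\{0,1\}^n$. Put $y_t=0$ outside $[0,n)$, and define $y_{n-1},\dots,y_0$ in this order. Set $y_t=0$ if $t\in[p,p+\ell_k)$ for some $k$ and some $p$ which is $k$-bad for $y$, and set $y_t=a_t$ otherwise. This makes sense, because the $k$-badness of $p$ depends only on coordinates at least $p+\ell_k>t$. By construction $y\in Y$.

Since $y$ has at most $n$ ones, $\|y^u\|_2^2\le n$ for each non-zero $u$. By \eqref{eq:dav}, Parseval's identity and Chebyshev's inequality, at most $k\cdot k^4\cdot C^2k^{-8}n$ positions are $k$-bad. So $y$ differs from $a$ in at most $\sum_{k\ge k_0}\ell_kC^2k^{-3}n\le n/4$ places. The two cylinders $\{y_0=0\}$ and $\{y_0=1\}$ thus form a $1/4$-horseshoe of order $1$.
\end{proof}

By Theorem \ref{thm:main}, $Y$ satisfies (a)--(g).

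\subsection{Reduction from tall families}
A non-empty compact family $\mathcal P\subset2^\N$ of subsets of $\N$ is {\em tall} if every infinite subset of $\N$ has infinite intersection with some member of $\mathcal P$. The tall families form a $\mathbf\Pi^1_2$-complete subset of the hyperspace of $2^\N$. This is \cite[Proposition 3]{GH} together with its proof, and it goes back to \cite{BKL}.

Let $\Delta_j=[2^j,2^{j+1})$. Let $G_{\mathcal P}$ be the compact set of $x\in\{0,1\}^\Z$ such that
\begin{itemize}
\item $x$ vanishes on $(-\infty,0]$, and each $x|_{\Delta_j}$ is a word of $Y$;
\item the set $\{j:x|_{\Delta_j}\ne0\}$ is contained in a member of $\mathcal P$.
\end{itemize}
Let $Y^*\supset Y$ be the subshift of sequences which agree with one point of $Y$ to the left of some position, and with one point of $Y$ from that position on. Put
\[
X_{\mathcal P}=Y^*\cup\bigcup_{m\in\Z}\sigma^mG_{\mathcal P}.
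\]
Limits of points of $\sigma^mG_{\mathcal P}$ with $|m|\to\infty$ lie in $Y^*$, so $X_{\mathcal P}$ is a subshift. Its words of a given length depend only on the traces of the members of $\mathcal P$ on a fixed finite set. So $\mathcal P\mapsto X_{\mathcal P}$ is continuous. A word which does not occur in $Y$ has frequency zero in every point of $X_{\mathcal P}$. So $X_{\mathcal P}$ and $Y$ have the same invariant measures.

\begin{lem}\label{lem:tall}
The subshift $X_{\mathcal P}$ is Bohr chaotic if and only if $\mathcal P$ is tall.
\end{lem}

\begin{proof}
It is enough to consider functions $f$ depending on finitely many coordinates.

Let $\mathcal P$ be tall and let $w$ be a weight. By (b), $w$ is not uniformly orthogonal to $Y$. Split the sums along the intervals $\Delta_j$. We find $f$, $\eps>0$ and an infinite set $I$ such that, for each $j\in I$, some $y^{(j)}\in Y$ and some initial interval $\Delta'_j$ of $\Delta_j$ satisfy
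\[
\Big|\sum_{t\in\Delta_j'}w_tf(\sigma^ty^{(j)})\Big|\ge\eps2^j .
\]
Take $J\in\mathcal P$ with $I\cap J$ infinite. Let $x$ equal $y^{(j)}$ on $\Delta_j$ for $j\in I\cap J$, and $0$ elsewhere. Then $x\in G_{\mathcal P}$. For these $j$, replacing $y^{(j)}$ by $x$ changes the sum by $O(1)$. So \eqref{orth} fails at $x$.

Conversely, suppose that an infinite set $I$ meets each member of $\mathcal P$ in a finite set. Let $w_t=\mob(t)$ on $\bigcup_{j\in I}\Delta_j$ and $w_t=0$ elsewhere. This is a weight, since the squarefree integers have positive density. A point $x\in Y^*$ eventually agrees with a point of $Y$. By Lemma \ref{lem:Y}, the sum of $\mob(t)f(\sigma^tx)$ over any initial interval of $\Delta_j$ is then $o(2^j)$, so \eqref{orth} holds at $x$. A point of $G_{\mathcal P}$ vanishes on $\Delta_j$ for all large $j\in I$. For each of its shifts, the sum in \eqref{orth} thus differs by $O(\log n)$ from the sum for $\mathbf0$. So $w$ is orthogonal to $X_{\mathcal P}$.
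\end{proof}

The family $\mathcal P=\{\N\}$ is tall, so it gives a Bohr chaotic subshift with the invariant measures of $Y$. The definition of Bohr chaoticity has the form ``for all $w$ there exist $x$ and $f$'' followed by a Borel condition, so it is $\mathbf\Pi^1_2$. It is $\mathbf\Pi^1_2$-complete by Lemma \ref{lem:tall}. \qed

\section{Appendix. Two lemmas on random words}

Both lemmas are standard random coding arguments. We use McDiarmid's inequality \cite{McD}: if $F$ is a function of $m$ independent variables, and changing one variable changes $F$ by at most $2$, then each of the events $F\ge\E F+t$ and $F\le\E F-t$ has probability at most $e^{-t^2/(2m)}$.

\begin{lem}\label{lem:sync}
For every sign word $w$ and every large $k$ there is a synchronizing word of length $M=2k|w|$ which begins with $w^k$.
\end{lem}

\begin{proof}
Let $u$ be $w^k$ followed by $M/2$ independent uniform signs. Fix $1\le s<M$ and one of the four words $y=(\pm u)(\pm u)$. Let $F$ count the $t\in[M/2,M)$ with $u_t\ne y_{t+s}$. For these $t$ the letter $u_t$ is independent of $y_{t+s}$, so $\E F=M/4$. Each letter enters at most two comparisons. Hence $F<M/5$ has probability at most $e^{-M/400}$. There are fewer than $4M$ choices of $s$ and $y$.
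\end{proof}

\begin{lem}\label{lem:codes}
Let $\Sigma$ be an alphabet of $q\ge2$ letters and let $\theta=1/(100q^2)$. For every large $n$ there is a set $\mathcal C\subset\Sigma^n$ of at least $e^{\theta n}$ words such that
\begin{itemize}
\item[(i)] two distinct words of $\mathcal C$ agree in at most $3n/(2q)$ places;
\item[(ii)] for all $u,u',u''\in\mathcal C$ and $1\le s<n$, the word $u$ agrees in at most $3n/(2q)$ places with the subword of $u'u''$ of length $n$ starting at position $s$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\lceil e^{\theta n}\rceil$ words with independent uniform letters. In each condition, two letters which are compared are distinct random variables, so the expected number of agreements is $n/q$. At most $3n$ letters are involved, each in at most two comparisons. So the condition fails with probability at most $e^{-n/(24q^2)}$. There are at most $n\lceil e^{\theta n}\rceil^3$ conditions, so for large $n$ they all hold with positive probability. The chosen words are then distinct, because $3/(2q)<1$.
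\end{proof}

\end{document}
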